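# The reduction morphisms of codimension two submanifolds of quadrics: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of de Cataldo's theorem on the first and second reductions of a smooth codimension two subvariety of a smooth quadric $Q^n$, $n\ge5$. It uses no classification of varieties of low degree. One assertion of the theorem is false as stated: there are threefolds of degree 10 in $Q^5$ whose first reduction is not an isomorphism. We construct them and show that every exception is a Fano threefold of degree 12 blown up at two points. All the other assertions are proved in full, and for $n=6$ we remove the excluded degrees 14, 16 and 22.

## 1. Introduction

We work over $\mathbb C$. By the Lefschetz principle, the results hold over any algebraically closed field of characteristic zero.

Let $i\colon X\hookrightarrow Q=Q^n\subset\mathbb P^{n+1}$ be a smooth subvariety of dimension $m=n-2$ of a smooth quadric, with $n\ge5$. Write $h$ for the hyperplane class of $Q$ and $N$ for the normal bundle of $X$ in $Q$. Put
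$$L=h|_X,\qquad d=L^m,\qquad K=K_X,\qquad H=K+2L.$$
Numerical equivalence is denoted by $\equiv$.

We recall the two reductions [BS, Ch. 7].

* The **first reduction** $\pi\colon X\to X'$ exists when $K+(m-1)L$ is nef and big, and is defined by the large multiples of this divisor. It is the blow-up of $k\ge0$ distinct points of a smooth variety. Its exceptional divisors $E_j$ are linear spaces, and $L+\sum E_j=\pi^*L'$. Both $L'$ and $K_{X'}+(m-1)L'$ are ample, and the latter pulls back to $K+(m-1)L$.
* The **second reduction** $\varphi\colon X'\to X''$ exists when, in addition, $K_{X'}+(m-2)L'$ is nef and big. It is the birational morphism onto a normal variety for which this divisor is the pull-back of an ample line bundle.

### The known result

The best previous result I know is de Cataldo's theorem "Structure of the reduction morphisms" [dC1, Theorem 3.2]. It asserts that $\pi$ is always an isomorphism, and that when $\varphi$ exists:

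* if $n=5$ and $d\ne14,20$, or if $n=6$ and $d\ne14$, then $X''$ is smooth and $\varphi$ is the blow-up of disjoint smooth curves;
* if $n=6$ and $d\neq14,16,22$, or if $n\ge7$, then $\varphi$ is an isomorphism.

His proof, the only one I know, has three main inputs:

1. The classification of all $X$ with $d\le10$ [dC2], which rests on classifications by Arrondo–Sols, Gross, Ionescu and Fania–Livorni.
2. The Beltrametti–Fania–Sommese lists of fibres of second reductions in dimensions three and four, examined case by case.
3. The Barth–Larsen theorem.

### What is proved here

**Theorem.** *Assume that the first reduction $\pi$ exists.*

**(A)** *If $n\ge6$, then $\pi$ is an isomorphism, and so is $\varphi$ whenever it exists.*

**(B)** *If $n=5$, then $\pi$ is an isomorphism unless $d=10$, the variety $X'$ is Fano with $L'=-K_{X'}$ and $L'^3=12$, and $\pi$ blows up two points. In particular, $\pi$ is an isomorphism whenever $\varphi$ exists.*

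**(C)** *If $n=5$, $d\ne14,20$ and $\varphi$ exists, then $X''$ is smooth and $\varphi$ is the blow-up of a (possibly empty) disjoint union of smooth curves.*

**(D)** *The exception in* (B) *occurs.*

By (D), the unrestricted assertion about $\pi$ in [dC1] is false. Parts (A)–(C) give that theorem with this one necessary exception. What is new is the proof, which uses none of the inputs 1–3, together with the removal of all degree restrictions for $n=6$ and the determination of the exception.

The exceptional threefolds have sectional genus 7. They are missing from the list in [dC2], where genus 7 is discarded by an appeal to the Fania–Livorni classification. They must also be added to the lists of varieties not of log-general type in [dC1, §4], which are not otherwise treated here.

### Tools

Since $H^4(Q,\mathbb Z)=\mathbb Zh^2$, the degree $d$ is even and $[X]=\frac d2h^2$. The self-intersection formula gives
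$$c_2(N)=\tfrac d2L^2. \tag{1}$$

We use the Hodge index theorem in this form: for $A$ ample on a smooth projective $m$-fold, the pairing $D\cdot D'\cdot A^{m-2}$ on numerical divisor classes has signature $(1,\rho-1)$. We also use Riemann–Roch, Kodaira vanishing, Castelnuovo's genus bound, and three general facts that do not concern quadrics.

**(F1)** ([An]; [AW, Theorem 4.1].) Let $\psi\colon Y\to Z$ be a birational morphism from a smooth projective variety onto a normal projective variety. Suppose that $K_Y+rA$ is the pull-back of an ample line bundle, where $A$ is ample and $r$ is a positive integer. Then nontrivial fibres have dimension at least $r$. If all fibres have dimension at most $r$, then $Z$ is smooth and $\psi$ is the blow-up of a smooth, possibly empty or disconnected, centre of codimension $r+1$.

**(F2)** (Nonnegativity of the $\Delta$-genus [Fu, Ch. I].) An ample line bundle $A$ on a projective threefold satisfies $h^0(A)\le A^3+3$.

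**(F3)** (Classical; see [Fu].) A normal projective surface with a smooth rational hyperplane section is, as a polarized surface, $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$, a smooth rational scroll, or a cone over a rational normal curve.

Restricting (1) to exceptional divisors is the method of [BSS] and [dC1]. Bounding the Picard number by self-intersection and the Hodge index theorem is the method of Arrondo–Caravantes [AC]. Degeneracy loci of spinor bundles are used to construct other examples in [dC2].

## 2. Proof of (A)

For divisors $D,D'$ on $X$, the self-intersection formula and (1) give
$$(i_*D)\cdot(i_*D')\cdot h^{n-6}=\tfrac d2\,D\cdot D'\cdot L^{m-2}.$$
The form on the right has rank $\rho(X)$, and the form on the left factors through $H^6(Q,\mathbb Q)$. Hence $\rho(X)\le b_6(Q)$. If $n\ge7$, then $\rho(X)=1$. Every nef and big divisor is then ample, and we are done.

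Let $n=6$, so that $\rho(X)\le2$. The classes $\Lambda_1,\Lambda_2$ of the two families of 3-planes in $Q$ satisfy $\Lambda_j^2=0$ and $\Lambda_1\Lambda_2=1$. A prime divisor $E\subset X$ has class $\alpha\Lambda_1+\beta\Lambda_2$ in $Q$. The integers $\alpha,\beta$ are nonnegative because $Q$ is homogeneous. We have
$$\alpha+\beta=EL^3,\qquad 2\alpha\beta=\tfrac d2E^2L^2. \tag{2}$$
In particular $E^2L^2\ge0$.

If a birational morphism contracted $E$ to a point, the pull-back $A$ of an ample divisor would satisfy $A^2L^2>0$ and $AEL^2=0$. The index theorem would then give $E^2L^2<0$. So no divisor is contracted to a point. Thus $\pi$ is an isomorphism, and all fibres of $\varphi$ have dimension at most 2.

Suppose that $\varphi$ is not an isomorphism. By (F1) with $r=2$, it has an exceptional divisor $E$ which is a $\mathbb P^2$-bundle over a smooth curve $B$. On a fibre, $E$ and $K$ restrict to $\mathcal O(-1)$ and $\mathcal O(-2)$. Since $H$ is trivial there, $L$ restricts to $\mathcal O(1)$. Let $f$ be the class of a fibre in $E$, and write
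$$\xi=L|_E,\qquad e=\xi^3>0,\qquad \kappa=\deg K_B,\qquad E|_E\equiv-\xi+sf.$$
Then $f^2=0$ and $\xi^2f=1$. The relative Euler sequence gives $c(T_E)=(1-\kappa f)(1+\xi)^2(1+\xi-ef)$. Since $c(T_Q)=(1+h)^8/(1+2h)$, we obtain
$$
\begin{aligned}
c(N|_E)&=\frac{(1+\xi)^8}{(1+2\xi)\,c(T_E)\,(1-\xi+sf)}\\
&=\frac{(1+\xi)^5}{(1+2\xi)(1-\xi)}\left(1+f\Big(\kappa+\frac e{1+\xi}-\frac s{1-\xi}\Big)\right)\\
&=(1+4\xi+8\xi^2+10\xi^3)\big(1+uf-(e+s)f\xi+(e-s)f\xi^2\big),
\end{aligned}
$$
where $u=\kappa+e-s$. We read this degree by degree.

* Since $c_1(N)=H+4L$, we have $H|_E\equiv uf$.
* Since $c_2(N|_E)=\frac d2\xi^2$, and $\xi^2,f\xi$ are independent, we have $d=16$ and $4u=e+s$.
* Since $N$ has rank two, $0=10e+8u-4(e+s)+(e-s)=9e-3s$.

So $s=3e$ and $u=e$. Consequently $E^2L^2=2e$ and $(L+E)|_E\equiv3H|_E$.

The classes $L|_E$ and $H|_E$ are independent and $\rho(X)\le2$, so restriction of numerical divisor classes to $E$ is injective. Therefore $L+E\equiv3H$. As $H^2E\equiv0$,
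$$81H^4=9H^2L^2=(L+E)^2L^2=16+4e,$$
so 81 divides $e+4$.

On the other hand, (2) gives $\alpha+\beta=e$ and $\alpha\beta=8e$, that is, $(\alpha-8)(\beta-8)=64$. Hence $e\in\{32,36,50,81\}$, a contradiction. ∎

## 3. Proof of (B)

From now on $n=5$. Here $c(T_Q)=1+5h+11h^2+\cdots$ and $c_1(N)=K+5L$, so (1) becomes
$$c_2(X)=K^2+5KL+\big(11-\tfrac d2\big)L^2. \tag{3}$$

Suppose that $\pi$ blows up $k\ge1$ points, and let $P$ be an exceptional plane. Its normal bundle is $\mathcal O(-1)$, so $K|_P=\mathcal O(-2)$ and $c_2(X)\cdot P=3-3=0$. Restricting (3) to $P$ gives $d=10$. Then (3) factors as
$$c_2(X)=H(H+L).$$

Consider the positive integers
$$a=H^3,\qquad b=H^2L,\qquad c=HL^2=2g-2,$$
where $g$ is the sectional genus. We show that $a=b=c=12$.

**Inequalities.** The threefold $X$ spans $\mathbb P^6$. Otherwise it would be a divisor on a four-dimensional quadric of rank at least 5, whose class group is generated by the hyperplane class. It would then be a complete intersection of type $(1,2,5)$, and $H=3L$ would be ample.

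Castelnuovo's bound for curves of degree 10 in $\mathbb P^4$ now gives $g\le9$, so $c\le16$.

Write $H=\pi^*H'$, with $H'$ ample. Then $a=H'^3$, $b=H'^2L'$, $c=H'L'^2$ and $L'^3=10+k\ge11$. The index theorem on $X'$ gives
$$11b\le c^2\le256,\qquad ac\le b^2. \tag{4}$$

**Congruences.** Riemann–Roch on a threefold reads
$$24\chi(\mathcal O_X(D))=(2D-K)\big(2D(D-K)+c_2(X)\big). \tag{5}$$
Taking $D=K$, $K+L$ and $H$, with Kodaira vanishing in the last case, we get
$$24\chi(K)=a-b-2c,\qquad 24\chi(K+L)=a+3b-2c,\qquad 24h^0(H)=a+7b+10c.$$
The first two equations show that
$$6\mid b,\qquad a\equiv b+2c\pmod{24}. \tag{6}$$

**Conclusion.** Since $c$ is even, (4) and (6) give $b\in\{6,12,18\}$ and $c\ge10$, and show that $a$ is even. If $a=2$, then $h^0(H')=h^0(H)\ge(2+42+100)/24=6$, contrary to (F2). Hence $4\le a\le b^2/c$.

* If $b=6$, then $b^2/c<4$, which is impossible.
* If $b=18$, then $c=16$ by (4). So $4\le a\le20$ and $a\equiv2\pmod{24}$, which is impossible.
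* So $b=12$. Then $c=12,14$ or $16$, and accordingly $a\equiv12,16$ or $20\pmod{24}$. Since $a\le12$, we get $a=b=c=12$.

Thus $(H'-L')H'^2=(H'-L')^2H'=0$, and the index theorem gives $H'\equiv L'$. Therefore $L'^3=12$ and $k=2$.

Moreover $-K_{X'}=2L'-H'\equiv L'$ is ample. On a Fano manifold numerical and linear equivalence of divisors agree, so $L'=-K_{X'}$. In particular $K_{X'}+L'$ is not big, and there is no second reduction. ∎

## 4. Proof of (C)

By (B) we have $(X,L)=(X',L')$. By (F1) with $r=1$, it suffices to show that if $\varphi$ contracts a prime divisor $D$ to a point, then $d=14$ or $20$. For such a divisor, $K|_D=-L|_D$. Put $e=DL^2$.

Let $S$ be a general hyperplane section of $X$. The curve $C=D\cap S$ is integral. The divisor $K_S=(K+L)|_S$ satisfies $K_S^2>0$ and $K_SC=0$. Hence $C^2<0$ on $S$, and adjunction shows that $C$ is a smooth rational curve.

It follows that $D$ has only isolated singularities. Being a divisor in a smooth threefold, it is therefore normal and Gorenstein, and (F3) applies. The only singular Gorenstein surface in (F3) is the quadric cone. So $\chi(\mathcal O_D)=1$, $K_DL=-e-2$, and
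$$K_D^2=9\ \text{ with }\ e\in\{1,4\},\qquad\text{or}\qquad K_D^2=8\ \text{ with }\ e\ge2.$$

Applying (5) to $\chi(\mathcal O_D)=\chi(\mathcal O_X)-\chi(\mathcal O_X(-D))$ gives
$$c_2(X)\cdot D=12\chi(\mathcal O_D)-K_D\cdot(2K_D-K|_D)=14+e-2K_D^2.$$
By (3), the left side equals $(7-\frac d2)e$. Hence
$$(d-12)\,e=4(K_D^2-7).$$
If $K_D^2=9$, then $d=20$ or $14$. If $K_D^2=8$, then $d=14$, because $d$ is even and $e\ge2$. ∎

## 5. Proof of (D)

We recall the spinor bundle on $Q^5$ (see [Ot]). Let $W=\mathbb C^8$ carry a nondegenerate quadratic form. By triality, one family of maximal isotropic subspaces of $W$ is parametrized by a smooth six-dimensional quadric. The tautological bundle $U$ on this quadric has determinant $\mathcal O(-2)$. The subspaces containing a given nonzero isotropic vector form a linear $\mathbb P^3$.

Restrict to a smooth hyperplane section $Q=Q^5$, which contains no $\mathbb P^3$. We obtain an exact sequence
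$$0\to U\to W\otimes\mathcal O_Q\to U^*\to0,\qquad \operatorname{rk}U=4,\quad c_1(U)=-2h.$$
For each isotropic $v\ne0$, the set $P_v=\{x\in Q: v\in U_x\}$ is a plane.

Put $F=U\oplus\mathcal O_Q(-1)$. A general linear map $\ell\colon W\to\mathbb C^6$ and six general linear forms on $Q$ define a map
$$\sigma\colon F\longrightarrow\mathcal O_Q^{\,6}.$$
Maps of this form generate the bundle $\mathcal Hom(F,\mathcal O_Q^6)$. The $6\times5$ matrices of rank at most 3 have codimension $6>\dim Q$. Hence $\dim\ker\sigma_x\le1$ for every $x\in Q$.

Let $Y\to Q$ be the bundle of lines in $F$, of dimension 9, and let $\zeta$ be the dual of its tautological line bundle. Then $K_Y=-5\zeta-2h$. The map $\sigma$ gives six general members of a base-point-free subsystem of $|\zeta|$. Let $X\subset Y$ be their intersection.

**$X$ is a smooth threefold in $Q$ containing a plane.** By Bertini, $X$ is empty or smooth of dimension three. The fibre of $X\to Q$ over $x$ is the linear space $\mathbb P(\ker\sigma_x)$, which is empty or a reduced point. So $X\to Q$ is a closed embedding.

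The two-dimensional space $\ker\ell$ contains an isotropic vector $v\neq0$, and $v\in\ker\sigma_x$ for every $x\in P_v$. Thus $P_v\subset X$. Finally, $X$ is connected, because any two threefolds in $\mathbb P^6$ meet.

**The first reduction exists.** Adjunction gives $K=\zeta|_X-2L$. So $H=\zeta|_X$ is globally generated. Since $c(F)^{-1}=c(U^*)/(1-h)$ and $U^*$ is globally generated,
$$H^3=\zeta^9=\int_Q c(F)^{-1}=\sum_{j=0}^4c_j(U^*)\,h^{5-j}\ \ge\ h^5>0.$$
Hence $H$ is nef and big.

**It is not an isomorphism.** Along $P_v$ the line $\ker\sigma_x$ is spanned by the constant vector $v$. So $H=\zeta|_X$ is trivial on $P_v$, and $\pi$ contracts this plane to a point. By (B), $X$ is of the exceptional type. ∎

As a check, the known value $c(U^*)=1+2h+2h^2+h^3$ gives
$$c(F)^{-1}=1+3h+5h^2+6h^3+6h^4+6h^5.$$
Since $h^5=2$, this yields $d=10$ and $HL^2=H^2L=H^3=12$ directly, in agreement with Section 3.

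## References

Statements from [dC1] and [dC2] are quoted from the arXiv versions.

[An] T. Ando, *On extremal rays of the higher dimensional varieties*, Invent. Math. 81 (1985), 347–357.

[AW] M. Andreatta and J. A. Wiśniewski, *A note on nonvanishing and applications*, Duke Math. J. 72 (1993), 739–755; arXiv:alg-geom/9302001.

[AC] E. Arrondo and J. Caravantes, *On the Picard group of low-codimension subvarieties*, Indiana Univ. Math. J. 58 (2009); arXiv:math/0511267.

[BS] M. C. Beltrametti and A. J. Sommese, *The Adjunction Theory of Complex Projective Varieties*, de Gruyter Expositions in Mathematics 16, 1995.

[BSS] M. C. Beltrametti, M. Schneider and A. J. Sommese, *Some special properties of the adjunction theory for 3-folds in $\mathbb P^5$*, Mem. Amer. Math. Soc. 116 (1995), no. 554.

[dC1] M. A. A. de Cataldo, *Some adjunction-theoretic properties of codimension two nonsingular subvarieties of quadrics*, Canad. J. Math. 49 (1997); arXiv:alg-geom/9608022.

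[dC2] M. A. A. de Cataldo, *Codimension two nonsingular subvarieties of quadrics: scrolls and classification in degree $d\le10$*, J. Math. Soc. Japan 50 (1998), 879–902; arXiv:alg-geom/9608021.

[Fu] T. Fujita, *Classification Theories of Polarized Varieties*, London Math. Soc. Lecture Note Series 155, Cambridge University Press, 1990.

[Ot] G. Ottaviani, *Spinor bundles on quadrics*, Trans. Amer. Math. Soc. 307 (1988), 301–316.
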